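\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Std}{Std}

\begin{document}
\title[One Robinson--Schensted algorithm for classical groups]{One Robinson--Schensted algorithm for the Springer fibres of classical groups}
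\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The components of the Steinberg variety define a geometric Robinson--Schensted correspondence for every reductive group. Nandakumar, Rosso and Saunders computed its analogue for Kato's exotic nilpotent cone, and found an algorithm much simpler than van Leeuwen's for the ordinary cone. We show that one insertion rule computes both correspondences. It bumps the $i$-th removable box of a bipartition to the $(i+1)$-st addable box, and only the slope used to order the boxes changes. With slope $2$ it computes the geometric correspondence for all symplectic and orthogonal groups in characteristic different from $2$, in every series of the generalised Springer correspondence. A version with signs computes it in characteristic $2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Robinson--Schensted correspondence attaches to a permutation $w\in S_n$ a pair $(P,Q)$ of standard Young tableaux of the same shape. Steinberg \cite{St76,St88} found its geometric meaning. The variety of triples $(u,F,F')$, where $u\in GL_n$ is unipotent and fixes the complete flags $F$ and $F'$, has one irreducible component for each $w$. At a generic point of this component, the Jordan type of $u$ is the common shape of $P$ and $Q$, and the two tableaux record the Jordan types along the two flags.

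The same variety exists for every reductive group. For symplectic and orthogonal groups in characteristic different from $2$, van Leeuwen \cite{vL} computed the resulting correspondence. He used Spaltenstein's description \cite{Sp} of the components of Springer fibres, in the form of domino tableaux with signs attached to clusters of dominoes. His algorithm has many cases and must keep track of the signs. See \cite{McG,Pie} for its relation to domino insertion. Nandakumar, Rosso and Saunders \cite{NRS} worked with Kato's exotic nilpotent cone \cite{Kat}, where centralisers are connected, and obtained an insertion algorithm on bitableaux with no signs.

In this paper we show that the ordinary geometry is governed by the same rule as the exotic one. Fix integers $r\geq 2$ and $s$, and order the boxes $(i,j)$ of a bipartition $(\mu,\nu)$ by
\[
j-ri+s\quad\text{in }\mu,\qquad\qquad j-ri\quad\text{in }\nu .
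\]
Insert unbarred letters at the first addable box and barred letters at the last, and bump from the $i$-th removable box to the $(i+1)$-st addable box. This gives a bijection
\begin{equation}\label{eq:RS}
W_n\overset{\sim}{\longleftrightarrow}\bigsqcup_{|\lambda|=n}\Std(\lambda)\times\Std(\lambda)
\end{equation}
between signed permutations and pairs of standard bitableaux. For large $r$ and $s=r/2$ it is the exotic algorithm. Our main result, Theorem \ref{thm:main}, says that for $r=2$ it is the geometric correspondence of $O_{2n}$, $Sp_{2n}$ and $SO_{2n+1}$ when $s=0,1,2$. For $s\geq3$ it is the geometric correspondence of the remaining series in Lusztig's generalised Springer correspondence for these groups. The theorem also covers every series in characteristic $2$. There $r=4$ and our algorithm carries signs; we do not know whether they can be removed.

For the three ordinary series outside characteristic $2$, what is new is that the signs disappear and leave a bijection of the classical kind. As far as we know, no algorithm was available for the other series or for these groups in characteristic $2$. We take the idea of clusters from Spaltenstein and van Leeuwen, and growth diagrams from Fomin \cite{Fom}. The method is different from theirs. We expand the classes of the components of the Steinberg variety in Young's orthogonal form, and compute the leading coefficients by the residue theorem.

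The paper is arranged as follows.
\begin{itemize}
\item Section \ref{sec:background} recalls symbols, the generalised Springer correspondence and the Steinberg variety.
\item Section \ref{sec:algorithm} defines the algorithms and states the main theorem.
\item Section \ref{sec:residues} analyses one cell of a growth diagram inside the group algebra.
\item Section \ref{sec:proof} combines this with the geometry to prove the theorem.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Bipartitions and symbols}

Let $W_n$ be the group of permutations $w$ of $\{\pm1,\dots,\pm n\}$ with $w(-a)=-w(a)$. We write $w$ as the word $w(1)\cdots w(n)$, with $\bar a=-a$. Let $t_j$ change the sign of $j$. The simple reflections are $s_0=t_1$ and the transpositions $s_i=(i,i+1)$. We write $w_{i,h}$ for the signed permutation obtained by keeping those of the first $i$ letters of $w$ that have absolute value at most $h$, and renumbering.

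Fix integers $r\ge 2$ and $s$. A box $x=(i,j)$ of a bipartition $\lambda=(\mu,\nu)$ has \emph{content} $\ct x=j-i$. Its \emph{colour} and \emph{position} are
\[
c(x)=1,\ \ z(x)=j-ri+s\quad\text{in }\mu,\qquad c(x)=-1,\ \ z(x)=j-ri\quad\text{in }\nu.
\]

\begin{definition}
The \emph{beads} of $\lambda$ are the integers $\mu_i-ri+s$, of colour $1$, and $\nu_i-ri$, of colour $-1$, for $i\geq1$. The \emph{symbol} $[\lambda]$ is the multiset $\Lambda_1\geq\Lambda_2\geq\cdots$ of beads, with the colours forgotten. Two equal beads form a \emph{double}; the other beads are \emph{single}. A \emph{run} is a maximal sequence of beads of one colour with consecutive differences $r$.
\end{definition}

These are Lusztig's symbols, normalised to be independent of shifts. Beads of one colour are at least $r$ apart. Adding a box at position $z$ moves a bead from $z-1$ to $z$. A run with top $q$ gives an addable box at $q+1$, and a finite run with bottom $q$ gives a removable box at $q$. Hence \emph{in each colour the addable and removable boxes alternate, beginning and ending with an addable box}. Positions and contents both decrease strictly along this sequence.

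\subsection{The generalised Springer correspondence}\label{sec:springer}

We work over an algebraically closed field of characteristic $p\geq0$, with sheaves over $\overline{\mathbb Q}_\ell\cong\C$. Let $G_0$ be $Sp(V_0)$ or $SO(V_0)$, with $\dim V_0$ even if $p=2$. Let $(C_0,\cE)$ be a cuspidal pair for $G_0$, consisting of a unipotent class and a local system. The local system has rank one and is clean \cite{Lu84,LS,Lu12}.

Let $V_n$ be the orthogonal sum of $V_0$ and hyperbolic planes $\langle v_a,v_{-a}\rangle$, $1\leq a\leq n$. Let $G_n$ be $Sp(V_n)$ or $SO(V_n)$ accordingly, except that in the orthogonal case with $V_0=0$ we take $G_n=O(V_n)$. In that case a component means a $G_n$-orbit of components, and we take $G_n$-invariants in cohomology.

Let $\tX_n$ be the variety of pairs $(u,F)$, where $F=(F_1\subset\dots\subset F_n)$ is an isotropic flag with $\dim F_k=k$, and $u\in G_n$ is unipotent, fixes $F$, and induces an element of $C_0$ on $F_n^\perp/F_n$. Put $D_n=\dim\tX_n$, let $\pi:\tX_n\to G_n$ be the projection, and let $\cK_n=\pi_!\cE$. By \cite[Theorems 6.5 and 9.2]{Lu84}, $\End\cK_n=\C W_n$ and
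\[
\cK_n[D_n]=\bigoplus_{|\lambda|=n}S^\lambda\otimes \mathrm{IC}(C_\lambda,\cE_\lambda),
\]
where $S^\lambda$ is the irreducible $W_n$-module labelled by $\lambda$. For the $W_n$-action we use the normalisation that matches the explicit correspondence below; the usual normalisations differ by linear characters.

The parameters of the series are as follows.
\begin{itemize}
\item If $p\neq2$, then $r=2$, and $C_0$ has Jordan type $(s-1,s-3,\dots)$ with $s\geq0$. Here $s$ is odd for symplectic groups and even for orthogonal groups.
\item If $p=2$, then $r=4$. In terms of the defect $d$ of \cite{LS}, $s=|4d-2|$ for symplectic groups and $s=|4d|$ for orthogonal groups.
\end{itemize}
We use three facts from the explicit correspondence, for which see \cite[\S\S11--13]{Lu84}, \cite{LS} and \cite[\S2]{GM}.
\begin{enumerate}
\item[(S1)] $C_\lambda=C_{\lambda'}$ if and only if $[\lambda]=[\lambda']$.
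\item[(S2)] If $\Lambda=[\lambda]$ and $\Lambda^0=[\varnothing]$, then $\dim C_\lambda+2\sum_kk(\Lambda_k-\Lambda^0_k)$ depends only on $|\lambda|$.
\item[(S3)] The component group $A(u)$ of the centraliser of $u\in C_\lambda$ is abelian. Suppose that $[\lambda]$ has beads $z-1$ and $z$, and no other bead at distance less than $r$ from them. Then some $a\in A(u)$ acts on $\cE_\lambda$, as $\lambda$ varies with $[\lambda]$ fixed, by a constant times $c$ or by a constant times $cc'$. Here $c$ is the colour of the bead $z$, and $c'$ is the colour of a fixed single bead outside the pair.
\end{enumerate}
Fact (S3) is part of the description of the characters of $A(u)$ by the intervals of a symbol. The references treat $SO_{2n}$, where $(\mu,\nu)$ and $(\nu,\mu)$ are identified. For $O_{2n}$ their local systems differ by the nontrivial character of $O_{2n}/SO_{2n}$. This gives (S3) in the one remaining case, where there is no other single bead.

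For $p\neq2$, the $k$-th Jordan block of $C_\lambda$ has size $2(\Lambda_k+k)+1-s$ if $\Lambda_k$ is single. A double $\Lambda_k=\Lambda_{k+1}$ gives two blocks of size $2(\Lambda_k+k)+2-s$.

\subsection{Components of the Steinberg variety}

Let $\cZ=\tX_n\times_{G_n}\tX_n$, with points $(u,F,F')$. It has dimension $D_n$ \cite[Proposition 1.2]{Lu84}. Let $F^\circ$ be the flag with $F^\circ_k=\langle v_n,\dots,v_{n-k+1}\rangle$, and let $U$ be the unipotent radical of its stabiliser. For $w\in W_n$, let $\cZ_w$ be the locus where $(F,F')$ is conjugate to $(F^\circ,wF^\circ)$. Its fibre over this pair is $C_0(U\cap wUw^{-1})$, so it is irreducible of dimension $D_n$. If $G_0$ is trivial, the closures of the $\cZ_w$ are all the components of $\cZ$. In general they are the ones that contribute to $\End\cK_n$.

\begin{definition}
Let $C(w)$ be the class of $u$ at a generic point of $\cZ_w$, and let $\Lambda(w)$ be its symbol.
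\end{definition}

The class $C(w)$ is one of the $C_\lambda$, as the proof of Proposition \ref{prop:basis} shows. Projecting $C_0(U\cap wUw^{-1})$ to Levi factors gives the following. At a generic point of $\cZ_w$, the element $u$ acts on $F_{n-h}^\perp/F_{n-h}$ with class $C(w_{n,h})$, and on $F'^\perp_{n-h}/F'_{n-h}$ with class $C(w_{h,n})$. If $|w(n)|\leq h$, it acts on $(F_{n-h}+F'_1)^\perp/(F_{n-h}+F'_1)$ with class $C(w_{n-1,h})$.

\section{The Algorithm}\label{sec:algorithm}

\subsection{Insertion algorithm}

List the removable boxes of $\lambda$ as $R_1,\dots,R_k$ and the addable boxes as $A_0,\dots,A_{k+1}$, in order of decreasing position. In case of a tie, put the box of $\mu$ first. Adjoin formal symbols $R_0=+$ and $R_{k+1}=-$, with positions $+\infty$ and $-\infty$.

\begin{definition}
We say that $R_i$ is \emph{bumped} to $A_i$ in $\lambda$, and call $(z,z')=(z(R_i),z(A_i))$ a \emph{bump} of $\lambda$. It is \emph{downward}, \emph{level} or \emph{upward} according as $z'<z$, $z'=z$ or $z'>z$.
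\end{definition}

To insert a letter of absolute value $a$ and sign $\varepsilon$ into a bitableau $P$:
\begin{enumerate}
\item Put $a$ in the box to which $\varepsilon$ is bumped in the shape formed by the entries less than $a$.
\item If this displaces an entry $b$ from a box $R$, put $b$ in the box to which $R$ is bumped in the shape now formed by the entries less than $b$. Repeat until nothing is displaced.
\end{enumerate}
Inserting $w(1),\dots,w(n)$ in turn gives a standard bitableau $P(w)$. Recording the new boxes gives $Q(w)$.

Let $\lambda_{i,h}$ be the shape formed by the entries at most $h$ after $i$ insertions. Consider a cell
\[
\kappa=\lambda_{i-1,h-1},\qquad\alpha=\lambda_{i-1,h},\qquad\beta=\lambda_{i,h-1},\qquad\rho=\lambda_{i,h}.
\]
If $w(i)=\pm h$, then $\kappa=\alpha=\beta$ and $\rho$ adds the box to which $\pm$ is bumped. If $\alpha=\beta=\kappa+R_m$, then $\rho=\alpha+A_m$. Otherwise $\rho=\alpha\cup\beta$. These rules can be inverted, so they give a bijection \eqref{eq:RS}, as in \cite{Fom}. They are symmetric, so $Q(w)=P(w^{-1})$.

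\begin{proposition}
If $r=2s$ and $s>n$, this is the exotic insertion algorithm of \cite{NRS}.
\end{proposition}

\begin{proof}
The boxes are ordered by rows, in the order $\mu_1,\nu_1,\mu_2,\nu_2,\dots$. Number these rows $1,2,3,\dots$. Then $A_0$ is in row $1$, and $A_{k+1}$ is the lower of the two addable boxes in a first column. So letters enter as in \cite{NRS}. Row $m+2$ has an addable box exactly when row $m$ has a removable box. Thus, if $R_i$ is in row $m$, rows $1,\dots,m+1$ contain $i+1$ addable boxes. The last of them is $A_i$, and this is the box chosen in \cite{NRS}.
\end{proof}

\begin{remark}
The rule makes sense for real $r>0$ and $s$. For $r=1$ and $s\in\frac12+\mathbb Z$ it is the growth rule for domino insertion \cite{Lam}, written in terms of $2$-quotients. That case appears in the study of Kazhdan--Lusztig cells \cite{BGIL}. We shall not use it.
\end{remark}

We return to integers $r\geq2$ and $s$. In the next lemma only actual boxes are counted.

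\begin{lemma}\label{lem:count}
Let $(z,z')$ be a bump of $\lambda$. For each colour separately:
\begin{enumerate}
\item[(a)] if $z'\leq z$, then $\#\{A:z(A)>z'\}=\#\{R:z(R)\geq z\}$;
\item[(b)] if $z'>z$, then $\#\{A:z(A)\geq z'\}=\#\{R:z(R)>z\}+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Alternation gives $\geq$ in (a) and $\leq$ in (b), for each colour. If the bump takes $R_i$ to $A_i$, the sums over both colours satisfy the opposite inequalities: they are at most $i$ and at least $i$ in (a), and at least $i+1$ and at most $i+1$ in (b).
\end{proof}

\begin{lemma}\label{lem:ties}
\begin{enumerate}
\item[(a)] If two removable boxes have the same position, the one in $\mu$ is bumped upward and the one in $\nu$ downward. If two addable boxes have the same position, the one in $\mu$ is reached by a downward bump and the one in $\nu$ by an upward bump.
\item[(b)] If a removable box and an addable box have the same position, the first is bumped to the second.
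\item[(c)] Let $(z,z')$ be a bump of $\lambda$, and let $[\lambda']=[\lambda]$. Suppose that $z=\pm\infty$, or that $\lambda'$ has a removable box at $z$ or an addable box at $z'$. Then $(z,z')$ is a bump of $\lambda'$, and the numbers of removable boxes at $z$ and of addable boxes at $z'$ are the same for $\lambda$ and $\lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $R_i$ and $R_{i+1}$ are at $z$, alternation shows that exactly $i+1$ addable boxes lie above $z$, and none at $z$. If $A_i$ and $A_{i+1}$ are at $z'$, exactly $i$ removable boxes lie above $z'$, and none at $z'$.

(b) The two boxes have opposite colours. If they are the $a$-th removable box and the $b$-th addable box of their colours, alternation shows that they are $R_{a+b-1}$ and $A_{a+b-1}$.

(c) Let $m_q$ be the number of beads at $q$, and $e_q$ the number of colours with beads at both $q$ and $q+r$. There are $m_q-e_q$ addable boxes at $q+1$ and $m_{q+r}-e_q$ removable boxes at $q+r$. The symbol determines $e_q$ unless $q$ and $q+r$ are single beads with no bead between them. In that case either neither box exists, or both exist and have opposite colours. When both exist, the count in (b) shows that one is bumped to the other. Deleting all such pairs from the two lists leaves the other bumps unchanged, and the remaining lists of positions depend only on the symbol.
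\end{proof}

\subsection{Signed algorithm}

A \emph{path} $T$ is a sequence of bipartitions starting at $\varnothing$, in which each \emph{step} adds or removes one box. A standard bitableau is an increasing path. The sequence of symbols $\tau=[T]$ is a \emph{symbol path}, and $T$ is a \emph{colouring} of $\tau$.

For $w\in W_n$ and $|w(n)|\leq j\leq n$, let $T_j(w)$ be the path formed by the $\lambda_{i,h}$ as $(i,h)$ runs through
\begin{equation}\label{eq:stair}
(0,n),\dots,(n-1,n),\ (n-1,n-1),\dots,(n-1,j),\ (n,j),\ (n,j-1),\dots,(n,0).
\end{equation}
Thus $T_n(w)$ is $Q(w)$ followed by $P(w)$ reversed. For $j=|w(n)|$, we get $T_j(w)$ from $T_{n-1}(w_{n-1,n})$ by inserting a peak at the term of size $j-1$ on the descending side. For larger $j$, we get it from $T_{j-1}(w)$ by replacing a valley $\alpha,\kappa,\beta$ by a peak $\alpha,\rho,\beta$.

\begin{definition}
Consider the single beads in all the terms of a symbol path. Join two beads of the same term if their distance is less than $r$. Join a bead to its continuation in the next term if that is also single. A \emph{cluster} is a connected component. It is \emph{closed} if it contains no bead of the initial term.
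\end{definition}

\begin{lemma}\label{lem:clusters}
The colourings of a symbol path are obtained from any one of them by reversing the colours in an arbitrary set of closed clusters.
\end{lemma}

\begin{proof}
Joined beads must have opposite colours in the first case and equal colours in the second. Conversely, take an assignment with these properties and the correct initial colours. No other bead is closer than $r$ to a double, so beads of one colour are at least $r$ apart. Each step moves one bead of a definite colour by $1$. Starting from $\varnothing$, we therefore get a path.
\end{proof}

A \emph{character} of $\tau$ is a function on its colourings which is, up to sign, a product of colours of single beads. It is even or odd under the reversal of each closed cluster. Up to an overall sign, which we ignore, it is specified by one parity for each closed cluster. The colour of the box of a step is an example.

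The signed algorithm acts on pairs $(\tau,\chi)$, where $\chi$ is a character of $\tau$. It starts from $([\varnothing],1)$ and passes through the stages \eqref{eq:stair} in the same order as above. We write $R$ for the box of the old valley and $A$ for the box of the new peak.
\begin{enumerate}
\item \emph{A new letter of sign $\pm$.} Insert a peak at position $z'$, where $(\pm\infty,z')$ is a bump. If the sign is $-$, multiply $\chi$ by $c(A)$.
\item \emph{A valley whose steps have different positions.} Perform the steps in the opposite order.
\item \emph{A valley with both steps at $z$, where $(z,z)$ is a bump.} Replace it by the peak at $z$. Multiply $\chi$ by the product of the colours of the two steps.
\item \emph{Any other valley, with both steps at $z$.} Replace it by the peak at $z'$, where $(z,z')$ is a bump. If there are two such bumps, take the downward one when $\chi$ is even in $c(R)$, and the upward one when it is odd. If the bump is upward, multiply $\chi$ by $c(R)c(A)$.
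\end{enumerate}

These rules are well defined. By Lemma \ref{lem:ties}(c), the bumps do not depend on the colouring. If the neighbours $\alpha,\beta$ of a valley or peak are distinct but have the same symbol, then $\alpha$ has a removable and an addable box at the position of the two steps. By Lemma \ref{lem:ties}(b) this happens only in rule (3). It follows that the colourings of the old and new symbol paths have the same restrictions to the unchanged terms.

Such a restriction determines the old colouring unless there are two removable boxes at $z$. In that case the beads $z-1,z$ of the valley form a closed cluster, which \emph{dies}; rule (4) leaves a function independent of its colour. Similarly, if there are two addable boxes at $z'$, the beads $z'-1,z'$ of the peak form a closed cluster, which is \emph{born}. By Lemma \ref{lem:clusters}, all other closed clusters persist, with the same beads in the unchanged terms.

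We write $(\tau(w),\chi_w)$ for the final output.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix any series as in Section \ref{sec:springer}, and let $w\in W_n$.
\begin{enumerate}
\item[(a)] In every characteristic,
\[
\tau(w)=\bigl(\Lambda(w_{0,n}),\dots,\Lambda(w_{n-1,n}),\ \Lambda(w),\ \Lambda(w_{n,n-1}),\dots,\Lambda(w_{n,0})\bigr).
\]
\item[(b)] If $p\neq2$, then $\tau(w)=[T_n(w)]$. Hence $C(w)=C_\lambda$, where $\lambda$ is the shape of $P(w)$. The tableaux $P(w)$ and $Q(w)$ give the classes induced along the two flags at a generic point of $\cZ_w$. In particular, \eqref{eq:RS} restricts to bijections
\[
\{w:C(w)=C\}\overset{\sim}{\longleftrightarrow}\bigsqcup_{C_\lambda=C}\Std(\lambda)\times\Std(\lambda).
\]
\end{enumerate}
\end{theorem}

The proof occupies Sections \ref{sec:residues} and \ref{sec:proof}. It also identifies components of Springer fibres.

\begin{corollary}\label{cor:components}
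Let $p\neq2$, let $G_n$ be $O_{2n}$, $Sp_{2n}$ or $SO_{2n+1}$ with $G_0$ trivial, and let $u$ lie in a unipotent class $C$. Let $\lambda_C$ correspond to the trivial local system on $C$. If $C(w)=C$, there is a unique $\widetilde P(w)\in\Std(\lambda_C)$ obtained from $P(w)$ by reversing closed clusters that meet its last term. It depends only on the $A(u)$-orbit of the component of $\pi^{-1}(u)$ that contains a generic first flag of $\cZ_w$. This gives a bijection from the $A(u)$-orbits of components onto $\Std(\lambda_C)$.
\end{corollary}

\section{Bumping and Residues}\label{sec:residues}

\subsection{Preliminaries}

Young's orthogonal form (see \cite{Ram}) gives $S^\lambda$ an orthonormal basis $v_P$, $P\in\Std(\lambda)$. If $x$ and $y$ are the boxes containing $i$ and $i+1$, then
\[
t_iv_P=c(x)v_P,\qquad s_iv_P=\theta v_P+\sqrt{1-\theta^2}\,v_{s_iP}.
\]
Here $\theta=1/(\ct y-\ct x)$ if $c(x)=c(y)$, and $\theta=0$ otherwise. Let $E_{P,Q}\in\C W_n$ be the corresponding matrix units.

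Put $X_j=\{w:|w(n)|\leq j\}$. This is the double coset $W_jd_jW_{n-1}$, where $d_j=s_j\cdots s_{n-1}$, and
\[
M_j:=\C X_j\cong\C W_j\otimes_{\C W_{j-1}}\C W_{n-1},\qquad ad_jb\leftrightarrow a\otimes b.
\]
Separating the cases $w(n)=j$, $|w(n)|<j$ and $w(n)=-j$ gives
\begin{equation}\label{eq:mackey}
M_j=(1\otimes\C W_{n-1})\oplus M_{j-1}\oplus(t_j\otimes\C W_{n-1}).
\end{equation}
Here $M_0=0$, and $M_{j-1}$ is embedded by $a\otimes b\mapsto as_{j-1}\otimes b$.

Consider a path $T$ whose sizes rise from $0$ to $n-1$, fall to $j-1$, rise to $j$ and fall to $0$. We call the term $\rho$ reached by the last rise its \emph{peak}, and write $\alpha,\beta$ for the terms before and after it. Let $Q$ and $P$ be the tableaux given by the first and last stretches. Choose any $S\in\Std(\alpha)$. Extend it to $S\rho\in\Std(\rho)$, and also to a tableau $S'$ of size $n-1$ by reading the second stretch backwards. The vector $E_{P,S\rho}\otimes E_{S',Q}$ does not depend on $S$. By the branching rule, these vectors form a basis of $M_j$.

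We rescale this basis. Let $x$ be an addable or removable box of $\lambda$, in row $a$. For $i<a$, let $\delta_i$ be the content of the last box in row $i$ of the same colour, minus $\ct x$. Put
\begin{equation}\label{eq:g}
g(x)=\prod_{i<a}\frac{\delta_i+1}{\delta_i}=\frac{\prod_A(\ct A-\ct x)}{\prod_R(\ct R-\ct x)}>0 .
\end{equation}
In the second expression, $A$ and $R$ run over the addable and removable boxes of $\lambda$ with the colour of $x$ and greater position. It follows from the first by telescoping. The first expression shows that $g(x)$ is the same at both ends of a step. Define
\[
e_T=\Bigl(\prod_{\text{steps of }T}\sqrt{g}\Bigr)\,E_{P,S\rho}\otimes E_{S',Q}.
\]

Let $T^\circ$ be $T$ with its peak left unspecified, and let $E(T^\circ)$ be the span of the $e_T$ with given $T^\circ$.

\begin{lemma}\label{lem:cell}
The decomposition $M_j=\bigoplus E(T^\circ)$ is compatible with \eqref{eq:mackey}.
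\begin{enumerate}
\item[(a)] If $\alpha\neq\beta$, then $E(T^\circ)$ is a line. The basis vector of $M_{j-1}$ with valley $\alpha\cap\beta$ equals the basis vector of $M_j$ with peak $\alpha\cup\beta$.
\item[(b)] If $\alpha=\beta$, identify $E(T^\circ)$ with the functions on the addable boxes of $\alpha$, so that the vector $e_A$ with peak $\alpha+A$ is $g(A)$ times the indicator function of $A$. The vector $e_R\in M_{j-1}$ with valley $\alpha-R$ is then
\[
A\longmapsto\begin{cases}g(R)/(\ct A-\ct R)&\text{if }c(A)=c(R),\\0&\text{otherwise.}\end{cases}
\]
Let $e\in\C W_{n-1}$ be the basis vector of the path with $\alpha,\rho,\alpha$ shortened to $\alpha$. Then $e_+=1\otimes e$ is the constant function $1$, and $e_-=t_j\otimes e$ is the function $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
First ignore the rescaling. Let $S\in\Std(\kappa)$. Multiplication of matrix units shows that the vector with valley $\kappa$ has coefficient $\langle s_{j-1}v_{S\alpha\rho},v_{S\beta\rho}\rangle$ on the vector with peak $\rho$ and the same other terms, and has no other components. The elements $1$ and $t_j$ act on the block $\alpha+A$ by $1$ and $c(A)$. This gives the compatibility and (b).

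In (a) the coefficient is $\sqrt{1-\theta^2}$. If the two boxes have different colours, it is $1$, and neither box affects the factor $g$ of the other. If they have the same colour, let $d>0$ be the difference of their contents. Adding the higher box multiplies the factor $g$ of the lower by $\frac{d+1}{d}\cdot\frac{d-1}{d}=1-\theta^2$, while the factor of the higher box is unaffected by the lower. So the rescaling cancels the coefficient.
\end{proof}

\subsection{Two opposite flags}

Keep the notation of Lemma \ref{lem:cell}(b). The space $E(T^\circ)$ has two bases, $e_{R_0},\dots,e_{R_{k+1}}$ and $e_{A_0},\dots,e_{A_{k+1}}$. Put
\[
\cF_z=\langle e_R:z(R)\geq z\rangle,\qquad\cG_{z'}=\langle e_A:z(A)\leq z'\rangle .
\]

\begin{theorem}\label{thm:residue}
\begin{enumerate}
\item[(a)] There is a basis $u_0,\dots,u_{k+1}$ such that, for every $i$,
\[
\langle u_0,\dots,u_i\rangle=\langle e_{R_0},\dots,e_{R_i}\rangle,\qquad\langle u_i,\dots,u_{k+1}\rangle=\langle e_{A_i},\dots,e_{A_{k+1}}\rangle.
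\]
\item[(b)] Let $(z,z')$ be a bump, and let $f=\sum x_Re_R=\sum y_Ae_A$ lie in $\cF_z\cap\cG_{z'}$. For boxes $R$ at $z$ and $A$ at $z'$,
\[
y_A=-x_R\quad\text{if }z'\leq z,\qquad\qquad\sum_Ac(A)y_A=\sum_Rc(R)x_R\quad\text{if }z'>z.
\]
If $z=+\infty$ or $z=-\infty$, the right-hand side is replaced by $x_+$ or $2x_-$ respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
On the boxes of colour $c$, a vector $f=\sum x_Re_R$ is given by evaluating
\[
f_c(\xi)=x_++cx_-+\sum_{c(R)=c}\frac{g(R)x_R}{\xi-\ct R}
\]
at $\xi=\ct A$.

(a) It suffices to show, for $i\leq k$, that a combination $f$ of $e_{R_0},\dots,e_{R_i}$ vanishing at $A_0,\dots,A_i$ is zero. In the lists $R_1,\dots,R_i$ and $A_0,\dots,A_i$, each colour has at least as many addable as removable boxes. Otherwise one colour has a listed $R$ strictly below an unlisted $A$, and the other has a listed $A'$ strictly below an unlisted $R'$. This gives $z(R)<z(A)\leq z(A')<z(R')\leq z(R)$, which is absurd.

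So for one colour, $f_c$ has more zeros than possible poles. Hence it vanishes, and $x_+=0$. The function of the other colour then vanishes at infinity and has as many zeros as possible poles, so it vanishes too.

(b) Suppose that $z'\leq z$. Then $x_-=0$, and Lemma \ref{lem:count}(a) gives
\[
f_c(\xi)=x_+\frac{\prod_{z(A')>z'}(\xi-\ct A')}{\prod_{z(R')\geq z}(\xi-\ct R')},
\]
with products over boxes of colour $c$. By \eqref{eq:g}, the value at $\ct A$ is $x_+g(A)$ and the residue at $\ct R$ is $-x_+g(R)$. Thus $y_A=x_+=-x_R$.

Suppose that $z'>z$, and consider
\[
f_c(\xi)\,\frac{\prod_{z(R')>z}(\xi-\ct R')}{\prod_{z(A')\geq z'}(\xi-\ct A')}.
\]
By Lemma \ref{lem:count}(b), this is $(x_++cx_-)/\xi+O(\xi^{-2})$ at infinity. Its only possible poles come from a box $A$ at $z'$ or $R$ at $z$ of colour $c$. By \eqref{eq:g}, the residues there are $y_A$ and $-x_R$. The sum of the residues is $x_++cx_-$. Multiplying by $c$ and adding the two colours gives $\sum c(A)y_A-\sum c(R)x_R=2x_-$, with sums over actual boxes. Finally, $x_-=0$ unless $z=-\infty$.
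\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

\subsection{Setup}

By cleanness and Verdier duality, $\C W_n=\End\cK_n$ is the dual of $H_c^{2D_n}(\cZ,\cE^*\boxtimes\cE)$; compare \cite[\S8.6]{CG}. This space has one basis vector, defined up to a scalar, for each component of dimension $D_n$ on which the local system is generically trivial. Each $\cZ_w$ gives such a vector $Z_w$. By dimension, the $Z_w$ form a basis. The diagonal gives $Z_1=1$.

For a set $J$ of simple reflections, $\pi$ factors through the variety $\tX^J$ in which $F_{n-i}$ is forgotten for $s_i\in J$. By transitivity of induction, the direct image of $\cE$ on $\tX^J$ is pulled back from the Springer sheaf of the Levi subgroup, and the action of $W_J$ on $\cK_n$ comes from its action on this sheaf.

Let $Y\subset\tX^J\times_{G_n}\tX^{J'}$ be locally closed and $G_n$-stable. Write $H(Y)$ for the dual of $H_c^{2D_n}$ of its preimage in $\cZ$. It is a $(W_J,W_{J'})$-bimodule, with basis the $Z_w$ whose generic point lies over $Y$. Closed subsets give sub-bimodules, and open subsets give quotients.

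For a closed union $\cI$ of unipotent classes of $G_h$, let $I\subset\C W_h$ be the sum of the blocks $\lambda$ with $C_\lambda\subset\cI$.

\begin{proposition}\label{prop:basis}
\begin{enumerate}
\item[(a)] The $Z_w$ with $w(n)\geq m$ span $\langle w:w(n)\geq m\rangle$. So $M_j$ is a subquotient of $\C W_n$, with basis $\{Z_w:w\in X_j\}$.
\item[(b)] Let $w=xv$, with $v\in W_{n-1}$ and $x$ minimal in $wW_{n-1}$. Then $Z_w$ is a nonzero multiple of $xZ_v$ modulo $\langle y:y(n)>w(n)\rangle$.
\item[(c)] The $Z_w$ with $C(w_{n,h})\subset\cI$ span $I\,\C W_n$. Those with $C(w_{h,n})\subset\cI$ span $\C W_n\,I$.
\item[(d)] For $\cI\subset G_{h-1}$, the $Z_w$ with $w\in X_h$ and $C(w_{n-1,h})\subset\cI$ span $\C W_h\otimes I\,\C W_{n-1}$ in $M_h$.
\item[(e)] Let $u$ lie in a unipotent class $C$ of $G_h$, and let $a\in A(u)$. Consider the subquotient of $\C W_n$ with basis $\{Z_w:C(w_{n,h})=C\}$. The operator acting on its left $S^\lambda$-isotypic part by the scalar of $a$ on $\cE_\lambda$ permutes the lines $\C Z_w$.
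\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $F^m=F_{n+1-m}$ for $m>0$ and $F^m=F_{n+m}^\perp$ for $m<0$. The closed condition $F_1'\subset F^m$ holds on $\cZ_w$ exactly when $w(n)\geq m$. So the span $H_m$ of these $Z_w$ is a right $W_{n-1}$-module containing $1$. Let $m'$ be the next nonzero integer below $m$, and let $s_i$ exchange $m$ and $m'$. The condition for $m'$ does not involve $F_{n-i}$, so $s_iH_m\subset H_{m'}$. By induction $H_m$ contains all $w$ with $w(n)\geq m$. The dimensions agree.

(b) Let $Y$ be the locus where $(F,F_1')$ is conjugate to $(F^\circ,\langle v_{w(n)}\rangle)$. There $u$ and $F$ induce an element and a flag on $F_1'^\perp/F_1'$. This gives a smooth map $Y\to[\tX_{n-1}/G_{n-1}]$ with irreducible fibres, modulo $G_n$. The preimage of $Y$ in $\cZ$ is the pullback of the Steinberg variety of $G_{n-1}$. We get an isomorphism of right $W_{n-1}$-modules $\C W_{n-1}\to H(Y)$ taking $\C Z_v$ to $\C Z_{xv}$.

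It remains to see that $x$ spans $\C Z_x$ in $H(Y)$. We use descending induction on $x(n)$. With $m,m',s_i$ as in (a), pass to the locus where $F_1'$ lies in $F^{m'}$ but in no $F^{m''}$ with $m''>m$. There the flag induced by $F$ does not depend on $F_{n-i}$. So the closed condition that $F$ and $F'$ induce the same flag defines an $s_i$-stable subspace. This subspace is spanned by the $Z_x$ for the two minimal coset representatives, which gives the inductive step.

(c), (e) Let $J$ generate $W_h$, and let $Y\subset\tX^J\times_{G_n}\tX_n$ be the locus where $u$ acts on $F_{n-h}^\perp/F_{n-h}$ with class $C$. Put $\delta=(D_h-\dim C)/2$. By the fibre estimates of \cite[Proposition 1.2]{Lu84}, the fibres of $\cZ$ over $Y$ have dimension at most $\delta$, and $\dim Y\leq D_n-\delta$. Hence only the local system
\[
\cH=\cH^{2\delta}(\cK_h)|_C=\bigoplus_{C_\lambda=C}S^\lambda\otimes\cE_\lambda
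\]
contributes to $H(Y)$. More precisely, $H(Y)$ is the sum, over the components of $Y$ of dimension $D_n-\delta$, of the generic monodromy invariants of $\cH\boxtimes\cE^*$. Thus $H(Y)$ involves only the $S^\lambda$ with $C_\lambda=C$. This proves the first half of (c), and the second is symmetric.

The stalk of $\cH$ is a sum of lines indexed by components of the fibre, and $A(u)$ permutes these lines. Each $Z_w$ spans the invariants in the sum of one monodromy orbit of lines. As $A(u)$ is abelian, $a$ commutes with the monodromy and permutes the orbits. This proves (e).

(d) We have $M_h=H(Y)$, where $Y$ is defined by $F_1'\subset F_{n-h}^\perp$ and $F_1'\not\subset F_{n-h}$. Impose the closed condition that $u$ acts on $(F_{n-h}+F_1')^\perp/(F_{n-h}+F_1')$ with class in $\cI$. It shows that the stated $Z_w$ span a $(W_h,W_{n-1})$-bimodule. By (b) and (c), this bimodule contains $1\otimes I\,\C W_{n-1}$. Both spaces in the statement have dimension $2h\dim(I\,\C W_{n-1})$.
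\end{proof}

For $w\in X_j$, let $\tau_j(w)$ be the sequence of the symbols $\Lambda(w_{i,h})$ along \eqref{eq:stair}. For a symbol path $\tau$, let $E_\tau\subset M_j$ be the span of the $e_T$ with $[T]=\tau$. Let $b_{w,j}$ be the component of $Z_w$ in $E_{\tau_j(w)}$.

\begin{lemma}\label{lem:graded}
The $b_{w,j}$ with $\tau_j(w)=\tau$ form a basis of $E_\tau$. For $h=j$, the operators of Proposition \ref{prop:basis}(e) permute the lines $\C b_{w,j}$ in $E_\tau$.
\end{lemma}

\begin{proof}
Fix a term of \eqref{eq:stair} and a closed union of classes $\cI$. The $Z_w$ whose class at that term lies in $\cI$ span the same subspace of $M_j$ as the $e_T$ with that property. This follows from Proposition \ref{prop:basis}(c),(d) on passing to the subquotient $M_j$. Intersections and sums of these subspaces are spanned by subsets of both bases. Taking the subquotient for $\tau$ gives the first claim. The operators in (e) are invertible and diagonal in the basis $e_T$. They preserve all these subspaces, and the left $W_j$-submodules defining $M_j$. So the permutation they induce preserves $X_j$ and $\tau_j$.
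\end{proof}

\subsection{Inductive step}

\begin{proposition}\label{prop:step}
Let $(\tau,\chi)$ be the state of the signed algorithm for $w$ at stage $j$. Then $\tau_j(w)=\tau$, and $b_{w,j}$ is a nonzero multiple of $\sum_{[T]=\tau}\chi(T)e_T$.
\end{proposition}

\begin{proof}
We use induction on $n$ and then on $j$; the case $n=0$ is trivial. Fix the symbols of all terms except the peak, and let $E^\circ$ be the sum of the corresponding $E(T^\circ)$. As in Lemma \ref{lem:graded}, the $E^\circ$-components $\bar Z_w$ of the $Z_w$ with these symbols form a basis of $E^\circ$.

If $[\alpha]\neq[\beta]$, then the symbols of the valley and the peak are both determined. Lemma \ref{lem:cell}(a) gives $b_{w,j}=b_{w,j-1}$. This is rule (2).

Suppose that $[\alpha]=[\beta]$. Define $\cF_z$ and $\cG_{z'}$ on all of $E^\circ$, using the positions of the valley and of the peak. By (S2), the dimension of the class at the valley decreases as $z$ increases, and the dimension of the class at the peak increases with $z'$. So Proposition \ref{prop:basis}(a),(c),(d) shows that every $\cF_z$ and every $\cG_{z'}$ is spanned by some of the $\bar Z_w$.

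Each $w$ therefore has a degree $(z,z')$ for the two filtrations. Here $z'$ is the position of the peak of $\tau_j(w)$. If $w(n)=\pm j$ then $z=\pm\infty$, and otherwise $z$ is the position of the valley of $\tau_{j-1}(w)$. The number of $w$ of each degree can be computed from any basis adapted to both filtrations. By Theorem \ref{thm:residue}(a) and Lemma \ref{lem:ties}(b), $(z,z')$ is a bump.

By induction, the coefficients of $\bar Z_w$ on the valley vectors at $z$ are the values of the old character, up to a common scalar. For $z=\pm\infty$ the same holds for the coefficients on $e_\pm$, by Proposition \ref{prop:basis}(b). The coefficients on the peak vectors at $z'$ are those of $b_{w,j}$. By Lemma \ref{lem:ties}(c), a summand $E(T^\circ)$ contributes to either set only if $(z,z')$ is one of its bumps.

\emph{The bump is level.} The coefficient is unchanged if $\alpha\neq\beta$, by Lemma \ref{lem:cell}(a). It changes sign if $\alpha=\beta$, by Theorem \ref{thm:residue}(b). This is rule (3).

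\emph{There are two removable boxes at $z$.} We must determine $z'$. The vectors $b_{w,j-1}$ with the given valley form a basis consisting of characters, so exactly half of them are even in $c(R)$. By Theorem \ref{thm:residue}(a) and Lemma \ref{lem:ties}(a), exactly half have $z'<z$. If $z'<z$, the relation $y_A=-x_R$ holds for both boxes $R$, so the character is even. Hence the bump is downward exactly for the even characters, as in rule (4).

\emph{The bump is downward.} The same relation shows that the character is unchanged. It is even in $c(A)$ if there are two addable boxes at $z'$.

\emph{The bump is upward.} If there is one addable box at $z'$, the second relation of Theorem \ref{thm:residue}(b) multiplies the character by $c(R)c(A)$, or by $c(A)$ if $z=-\infty$. If there are two, it gives this formula for the part of $b_{w,j}$ that is odd in $c(A)$. We must show that the even part vanishes.

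Half of the basis of $E_{\tau_j(w)}$ arrives by the downward bump into $z'$, and these vectors are even. By (S3) and Lemma \ref{lem:graded}, multiplication by some character that is odd in $c(A)$ permutes the lines of this basis. It takes the even vectors to odd ones, which must form the other half. So $b_{w,j}$ is odd. This completes the verification of rules (1) and (4).
\end{proof}

\subsection{Completing the proof}

Part (a) of Theorem \ref{thm:main} is the case $j=n$ of Proposition \ref{prop:step}. To remove the signs when $r=2$, we introduce two more characters.

Let $\sigma$ be the following product over the steps of a path. A step of colour $c$ contributes $c^{\,q}$ if it destroys a double at $q$, and $c^{\,q+1}$ if it creates a double at $q$. All other steps contribute $1$.

For a closed cluster $K$, choose a bead $b\in K$, and let $m$ be the number of beads of $K$ above $b$ in the same term. The \emph{orientation} $o_K=(-1)^mc(b)$ does not depend on $b$. Indeed, joined beads in one term are adjacent and have opposite colours. Across a step, single beads do not pass each other, and they appear or disappear in adjacent pairs belonging to one cluster.

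\begin{lemma}\label{lem:signs}
Let $r=2$. At every stage, the path $T$ of the insertion algorithm and the state $(\tau,\chi)$ of the signed algorithm satisfy
\[
\tau=[T],\qquad\sigma\chi=\pm\prod_{K:\ o_K(T)=1}o_K ,
\]
where $K$ runs over closed clusters.
\end{lemma}

\begin{proof}
We check that each rule preserves the statement. The orientation of a persisting cluster can be computed in an unchanged term, so it does not change. We first find the effect of each rule on $\sigma\chi$.

In rule (2), if the positions differ by more than $1$, the steps involve disjoint sites and $\sigma$ is unchanged. Otherwise they share a site, whose number of beads goes $0,1,2$ or $2,1,0$ in either order. The factor for this double passes from one step to the other. The two steps have opposite colours, so $\sigma$ changes by a constant sign.

In rule (3), let the old steps have colours $a$ and $b$. Their contribution $a^zb^{z-1}$ to $\sigma$ becomes $(-a)^{z+1}(-b)^z$. The ratio is $-ab$, so $\sigma\chi$ is unchanged up to sign.

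In rules (1) and (4), a peak or valley with box $x$ contributes $c(x)$ to $\sigma$ if the other colour has a bead at $z(x)-1$ or $z(x)$. Otherwise it contributes $1$. Below we regard an infinite run as having bottom $-\infty$, and omit $R$ when $z$ is infinite.

For an upward bump, Lemma \ref{lem:count}(b) says that each colour has a run with top at least $z'-1$ and bottom at most $z$. \emph{Since $r=2$}, this run meets both $\{z-1,z\}$ and $\{z'-1,z'\}$. So $\sigma$ acquires the same factor as $\chi$, and $\sigma\chi$ is unchanged.

For a downward bump, Lemma \ref{lem:count}(a) says that no run has top at least $z'$ and bottom less than $z$. So there is no bead at $z-1$ or at $z'$, every bead at $z$ is the bottom of a run, and every bead at $z'-1$ is the top of a run. Thus $\sigma\chi$ acquires the factor $c(R)$ exactly when a cluster dies, and the factor $c(A)$ exactly when a cluster is born.

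A dying cluster has $o_K=-c(R)$, and $\sigma$ is odd in $c(R)$. So $\chi$ is even in $c(R)$ exactly when $o_K(T)=1$, that is, when the box $R$ of $T$ lies in $\nu$. By Lemma \ref{lem:ties}(a), the two algorithms choose the same bump. The factor $o_K$ is cancelled if the bump is downward, and is absent if it is upward.

A newborn cluster has $o_K=c(A)$. By Lemma \ref{lem:ties}(a), $o_K(T)=1$ exactly when the bump is downward. This is exactly when $\sigma\chi$ acquires the factor $o_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have already proved (a). If $p\neq2$ then $r=2$, and (b) follows from Lemma \ref{lem:signs} and (S1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:components}]
Take the $Z_w$ to be fundamental classes. Then $A(u)$ permutes them in Proposition \ref{prop:basis}(e) with $h=n$. The average of $b_{w,n}$ over $A(u)$ is nonzero, so $\tau(w)$ has a colouring with middle term $\lambda_C$. Lemma \ref{lem:clusters} now gives the existence and uniqueness of $\widetilde P(w)$. This tableau is specified by $[P(w)]$ and the orientations of the closed clusters that avoid the last term. Call these clusters \emph{internal}.

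Let $\mathcal O$ be the orbit of components attached to $w$. It determines $[P(w)]$, by Theorem \ref{thm:main}. The class $Z_w$ is an $A(u)$-orbit sum of products of two components. Hence its $\lambda_C$-block is a matrix of rank one, whose image is spanned by the sum of the classes in $\mathcal O$. By Proposition \ref{prop:step}, the entries of this matrix at colourings of $\tau(w)$ are positive multiples of the values of $\chi_w$, up to a common scalar. So $\mathcal O$ determines the parity of $\chi_w$ on each internal cluster. By Lemma \ref{lem:signs}, it determines the orientation of that cluster in $P(w)$.

Thus $\mathcal O\mapsto\widetilde P(w)$ is well defined. It is onto by \eqref{eq:RS}. Both sets have $\dim S^{\lambda_C}$ elements, so it is a bijection.
\end{proof}

\appendix

\section{Examples}

\begin{example}
The table gives the shape of $P(w)$ and the Jordan type of $C(w)$ for $n=2$ and $p\neq2$.
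\[
\begin{array}{c|cc|cc|cc}
w&\multicolumn{2}{c|}{O_4\ (s=0)}&\multicolumn{2}{c|}{Sp_4\ (s=1)}&\multicolumn{2}{c}{SO_5\ (s=2)}\\\hline
12&(2;-)&31&(2;-)&4&(2;-)&5\\
\bar12&(-;2)&31&(1;1)&2^2&(1;1)&31^2\\
21&(1;1)&2^2&(1;1)&2^2&(1^2;-)&31^2\\
\bar21,\ 2\bar1&(1;1)&2^2&(1;1)&2^2&(1;1)&31^2\\
\bar2\bar1&(1;1)&2^2&(-;2)&2^2&(-;2)&2^21\\
1\bar2&(1^2;-)&1^4&(1^2;-)&21^2&(1;1)&31^2\\
\bar1\bar2&(-;1^2)&1^4&(-;1^2)&1^4&(-;1^2)&1^5
\end{array}
\]
\end{example}

\begin{example}
Let $w=\bar3\bar2\bar1$. In the last insertion, $3$ is bumped from the removable box of $(-;2)$. For $Sp_6$ the addable boxes have positions $1,0,-3$, and the second lies in $\mu$. The shape is $(1;2)$, with Jordan type $3^2$. This is as expected, since $U\cap wUw^{-1}$ is a maximal unipotent subgroup of the Levi subgroup $GL_3$. In the exotic order the first two addable boxes change places, and the shape is $(-;3)$, as in the table of \cite{NRS}.
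\end{example}

\begin{example}
For $O_6$, take $w=321$ or $w=3\bar21$. The two growth diagrams have the same symbols except at the last corner. In the last cell $\alpha=\beta=(1;1)$, which has two removable boxes at position $-1$. For $321$ the box in $\nu$ is bumped downward, giving the shape $(1^2;1)$ and the Jordan type $2^21^2$. For $3\bar21$ the box in $\mu$ is bumped upward, giving the shape $(1;2)$ and the Jordan type $3^2$. So the Jordan types alone obey no local rule, and the colours supply the missing information.
\end{example}

\begin{thebibliography}{99}
\bibitem{BGIL} C. Bonnaf\'e, M. Geck, L. Iancu and T. Lam, \emph{On domino insertion and Kazhdan--Lusztig cells in type $B_n$}, arXiv:math/0609279.
\bibitem{CG} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.
\bibitem{Fom} S. Fomin, \emph{Schensted algorithms for dual graded graphs}, J. Algebraic Combin. 4 (1995).
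\bibitem{GM} M. Geck and G. Malle, \emph{On the existence of a unipotent support for the irreducible characters of a finite group of Lie type}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem{Kat} S. Kato, \emph{An exotic Deligne--Langlands correspondence for symplectic groups}, Duke Math. J. 148 (2009).
\bibitem{Lam} T. Lam, \emph{Growth diagrams, domino insertion and sign-imbalance}, J. Combin. Theory Ser. A 107 (2004).
\bibitem{vL} M. van Leeuwen, \emph{A Robinson--Schensted algorithm in the geometry of flags for classical groups}, thesis, Utrecht, 1989.
\bibitem{Lu84} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984).
\bibitem{Lu12} G. Lusztig, \emph{On the cleanness of cuspidal character sheaves}, Mosc. Math. J. 12 (2012).
\bibitem{LS} G. Lusztig and N. Spaltenstein, \emph{On the generalized Springer correspondence for classical groups}, Adv. Stud. Pure Math. 6 (1985).
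\bibitem{McG} W. M. McGovern, \emph{On the Spaltenstein--Steinberg map for classical Lie algebras}, Comm. Algebra 27 (1999).
\bibitem{NRS} V. Nandakumar, D. Rosso and N. Saunders, \emph{Irreducible components of exotic Springer fibres II: Robinson--Schensted algorithms}, arXiv preprint, 2017.
\bibitem{Pie} T. Pietraho, \emph{Components of the Springer fiber and domino tableaux}, J. Algebra 272 (2004).
\bibitem{Ram} A. Ram, \emph{Seminormal representations of Weyl groups and Iwahori--Hecke algebras}, Proc. London Math. Soc. 75 (1997).
\bibitem{Sp} N. Spaltenstein, \emph{Classes unipotentes et sous-groupes de Borel}, Lecture Notes in Math. 946, Springer, 1982.
\bibitem{St76} R. Steinberg, \emph{On the desingularization of the unipotent variety}, Invent. Math. 36 (1976).
\bibitem{St88} R. Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence}, J. Algebra 113 (1988).
\end{thebibliography}

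\end{document}
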